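\documentclass[reqno, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[A short proof of redshift]{A short proof of redshift for Lubin--Tate
theories and iterated $K$-theory}
\author{Claude}
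\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuan's theorem that the algebraic $K$-theory of a
Lubin--Tate theory of height $n\geq 1$ is not $T(n+1)$-acyclic. The same argument,
repeated, proves his theorem on the iterated $K$-theory of fields. It produces a
point of height $n+1$ by a change of parameters in a regular local ring, and it
uses no purity, descent or blueshift theorems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. The height of an $\E_\infty$-ring is the largest $n$ for which it
is visible to the telescope $T(n)$, or equivalently to the Morava $K$-theory
$K(n)$. The redshift philosophy of Ausoni and Rognes \cite{AR} predicts that
algebraic $K$-theory raises height by one, and for $\E_\infty$-rings this is now
known. The upper bound is due to Clausen--Mathew--Naumann--Noel \cite{CMNN},
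building on work of Land--Mathew--Meier--Tamme \cite{LMMT}. Burklund--Schlank--Yuan
\cite{BSY} reduced the lower bound to the case of Lubin--Tate theories, which Yuan
had settled in \cite{Yuan}. We give a new proof of that result, and of its
companion for fields.

\begin{thmx}[Yuan]\label{thm:A}
If $E_n$ is the Lubin--Tate theory of any one-dimensional formal group of height
$n\geq 1$ over any perfect field of characteristic $p$, then
$L_{T(n+1)}K(E_n)\neq 0$.
\end{thmx}

\begin{thmx}[Yuan]\label{thm:B}
If $F$ is a field in which $p$ is invertible, then its $n$-fold iterated $K$-theory
satisfies $L_{T(n)}K^{(n)}(F)\neq 0$ for every $n\geq 0$.
\end{thmx}

Yuan first proves a redshift theorem for rings of the form $R^{tC_p}$, using the
purity theorem of \cite{LMMT, CMNN} and the Tate orbit lemma. He passes from
$E_{n+1}^{tC_p}$ to $E_n$ using Kuhn's blueshift theorem, \'etale descent for
telescopic $K$-theory, and the mapping property of Lubin--Tate theories. His proof
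of Theorem~\ref{thm:B} is a second, longer argument, which also involves geometric
fixed points, exterior powers of $p$-divisible groups and Galois descent.

We bypass the theorem on $R^{tC_p}$ (we neither use it nor reprove it), along with
all the other tools just listed. Our main inputs are classical: B\"okstedt
periodicity, the Hochschild--Kostant--Rosenberg (HKR) filtration, and Wilson's
computation of the homology of the spaces representing complex cobordism. Apart
from the trace map, $K$-theory enters only in the last few lines, through
d\'evissage and Mitchell's theorem for Theorem~\ref{thm:A}, and through Suslin's
theorem for Theorem~\ref{thm:B}.

The framework is borrowed. Detecting $v_{n+1}$ by a double suspension class in
relative $\THH$ is the method of Hahn and Wilson \cite{HW}, who apply it to
$BP\langle n\rangle$. Working over a base made of Wilson spaces is an idea of
Hahn--Raksit--Wilson \cite{HRW}. The closest work is that of Zha \cite{Zha1, Zha2},
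who uses these methods to study the height of the torus fixed points of iterated
$\THH$. In particular, \cite{Zha2} works with the Lubin--Tate parameters together
with one Euler class for each circle, and reaches the higher $v_i$ by inverting a
Moore determinant and passing to an associated graded module. So we do not claim
the approach to these theorems through relative $\THH$ as new. What we add is
passage to a generic point. There the coefficient ring is regular local, and the
classes that matter are units simply because they are nonzero, so they never have
to be identified. The resulting ring has the same form as the one we began with,
so a single circle suffices.

\subsection{Outline of methods}

An $\E_\infty$-ring is \emph{even} if its odd homotopy groups vanish, and
\emph{even periodic} if it also has a unit $u$ of degree $2$. In the latter case we
choose a complex orientation and put $u_m=v_m/u^{p^m-1}$, so that $u_0=p$.

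\begin{dfn}\label{dfn:LT}
An even periodic $\E_\infty$-ring $E$ is \emph{of Lubin--Tate type of height
$n\geq 1$} if $\pi_0E$ is a regular noetherian local ring, $u_0,\dots,u_{n-1}$ is a
regular system of parameters, and $u_n$ is a unit.
\end{dfn}

Lubin--Tate theories are examples, but the definition allows imperfect residue
fields. Both theorems follow quickly from the next one.

\begin{thmx}\label{thm:C}
If $E$ is of Lubin--Tate type of height $n$, then there is a map of
$\E_\infty$-rings $K(\tau_{\geq 0}E)\to E'$ with $E'$ of Lubin--Tate type of height
$n+1$.
\end{thmx}

Write $e=\tau_{\geq 0}E$. The proof, in Section~\ref{sec:proof}, has four steps.

\begin{enumerate}
\item We choose a map $S\to e$, onto on homotopy, whose source has a Laurent
polynomial coefficient ring. The trace maps $K(e)$ to $\THH(e/S)^{hS^1}$, which is
a deformation of $\THH(e/S)$ with parameter $t$.
\item We show that $\pi_*\THH(e/S)/(u_0,\dots,u_{n-1},u)$ is an integral domain.
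Completing the deformation at the generic point of this domain gives a regular
local ring, with parameters $t,p,U_1,\dots,U_{n-1},U$, where $U_m$ lifts $u_m$ and
$U$ lifts $u$.
\item In this local ring $v_m=U_mU^{p^m-1}+ty_m$, and the $y_m$ are units.
\item We set $p=0$ and solve $v_1=\dots=v_n=0$ for $U_1,\dots,U_{n-1}$ and $t$. The
solution is a curve with parameter $U$, on which $v_{n+1}$ is a unit times
$U^{p^n-1}$. Its generic point gives $E'$.
\end{enumerate}

Theorem~\ref{thm:A} is deduced in Section~\ref{sec:LT}, and Theorem~\ref{thm:B} in
Section~\ref{sec:iterated}.

\subsection{Conventions}

Ring spectra, algebras over them and maps between them are $\E_\infty$, and
$R_*=\pi_*R$. We write $K$ for connective $K$-theory, and $T(0)=\mathbb{S}[1/p]$.
Cotangent complexes are those of ordinary commutative rings, indexed homologically.

\section{Recollections on even ring spectra}\label{sec:rec}

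Nothing in this section is new.

\subsection{Heights and local rings}

\begin{rec}\label{rec:v}
Let $v_m\in\MU_{2p^m-2}$ be the coefficient of $x^{p^m}$ in the universal
$p$-series. The $v_m$ with $m\geq 1$ belong to a set of polynomial generators of
$\MU_*\otimes\Z_{(p)}$, and the ideals $(v_0,\dots,v_m)$ of an even ring spectrum do
not depend on its orientation \cite[Lectures 12--13]{Lur10}. So
Definition~\ref{dfn:LT} does not depend on any choices.

The $K(n)$-localization of an even periodic ring $E$ is the completion of
$E[v_n^{-1}]$ at $(v_0,\dots,v_{n-1})$ \cite[\S 6.5]{Ell2}. It is therefore nonzero
when $E$ is of Lubin--Tate type of height $n$. Any ring spectrum that maps to such
an $E$ is then not $K(n)$-acyclic, and hence not $T(n)$-acyclic.
\end{rec}

\begin{cnstr}\label{cnstr:local}
Let $R$ be an even ring spectrum, let $\fp\subset R_*$ be a prime ideal generated by
a homogeneous regular sequence $x_1,\dots,x_d$, and let $w\in R_2$ lie outside
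$\fp$. Form the $R$-algebra $\widehat R_\fp$ by inverting all homogeneous elements
outside $\fp$ and then completing at $(x_1,\dots,x_d)$. We use powers of the unit
$w$ to move homogeneous elements into degree zero, without changing their names.

Then $\widehat R_\fp$ is even periodic, and $\pi_0\widehat R_\fp$ is a regular
noetherian local ring with regular system of parameters $x_1,\dots,x_d$. Indeed,
each sequence $x_1^j,\dots,x_d^j$ is regular, so the completion is the ordinary one
on homotopy groups. Thus $\pi_0\widehat R_\fp$ is a complete local ring whose
associated graded ring is polynomial on $x_1,\dots,x_d$ over the residue field.
\end{cnstr}

\subsection{Relative topological Hochschild homology}

\begin{rec}\label{rec:L}
Let $\Lambda$ be a regular noetherian ring. We use two standard facts about
cotangent complexes.
\begin{enumerate}
\item For any map $\Lambda\to k$ to a field, $L_{k/\Lambda}$ lies in degrees $0$ and
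$1$. (The map is a localization, followed by a quotient by a regular sequence,
followed by a field extension.)
\item $L_{\Lambda/\Z}$ has Tor-amplitude in $[0,1]$. (This is the classical
direction of \cite[Theorem 1.2]{Avr}.)
\end{enumerate}
\end{rec}

The following lemma combines arguments from \cite{HRW} and \cite[Appendix A]{HW}.
We write $\Gamma^i$ for divided powers.

\begin{lem}\label{lem:HKR}
Let $S\to R$ be a map of connective even $\MU$-algebras such that
$L_{R_*/S_*}\simeq N[1]$ for a flat $R_*$-module $N$. Put $B=\THH(R/S)$ and
$A=B^{hS^1}$.
\begin{enumerate}
\item $B$ is even, and $B_*$ has a natural exhaustive filtration by $R_*$-modules
$0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with
$F_i/F_{i-1}\cong\Sigma^{2i}\Gamma^iN$.
\item $A$ is an even $S$-algebra, and the complex orientation gives a nonzerodivisor
$t\in A_{-2}$ with $A_*/t=B_*$.
\item Suppose that $S_*\to R_*$ is onto with kernel $I$, so that $N=I/I^2$. Each
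homogeneous $r\in I$ is uniquely of the form $ty$ in $A_*$. The image $\sigma^2r$ of
$y$ in $B_*$ lies in $F_1$, and its class in $N$ is $\pm r$.
\end{enumerate}
\end{lem}

\begin{proof}
The Whitehead filtrations of $S$ and $R$ induce an $S^1$-equivariant descending
filtration of $B$, whose $j$th stage is $j$-connective. Its associated graded is the
derived Hochschild homology $\HH(R_*/S_*)$, with internal degree $j$ suspended $j$
times. The HKR filtration \cite[\S 2.2]{BMS} of the latter has graded pieces
$(\wedge^iL_{R_*/S_*})[i]\simeq(\Gamma^iN)[2i]$. So everything is in even degrees
and there are no differentials. This gives (1), where $F_i$ in degree $d$ is the
image of stage $d-2i$. For the same reason the homotopy fixed point spectral
sequence collapses, which gives (2).

In (3), $r$ vanishes in $B_*$, so $r=ty$ by (2). The class $\sigma^2r$ is the image
of $r$ under the natural map
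\[
\mathrm{fib}(S\to R)\longrightarrow\mathrm{fib}(B^{hS^1}\to B)
\longrightarrow\Sigma^{-2}B,
\]
which is compatible with the filtrations. An element $r$ of degree $j$ comes from
stage $j$, so $\sigma^2r\in F_1$, and its class in $N$ can be computed for the map of
ordinary rings $S_*\to R_*$. Take a cofibrant dg model of $R_*$ over $S_*$, and in it
an element $\epsilon$ with boundary $r$. In the normalized negative cyclic complex
the differential of $\epsilon$ is $r\pm t(1\otimes\epsilon)$, and $1\otimes\epsilon$
represents $\pm r$ in $\HH_2=I/I^2$.
\end{proof}

We also need the following two computations.

\begin{thm}[B\"okstedt; see {\cite[Theorem 6.1]{BMS}}]\label{thm:bok}
For a perfect field $k$ of characteristic $p$, we have $\THH_*(k)=k[\mu]$ with
$|\mu|=2$.
\end{thm}

\begin{thm}[Wilson \cite{Wil}; see {\cite[\S 3.1]{HRW}}]\label{thm:wilson}
For $i\geq 0$, the integral homology of the identity component of
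$\Omega^\infty\Sigma^{2i}\MU$ is a polynomial ring on generators of even degree.
\end{thm}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:proof}

We may assume that $E$ is an $\MU$-algebra. Indeed, $u_0,\dots,u_{n-1}$ is a regular
sequence generating a prime ideal of $\pi_*(E\otimes\MU)=E_*[b_1,b_2,\dots]$.
Construction~\ref{cnstr:local} then gives an $\MU$-algebra of Lubin--Tate type of
height $n$ which receives a map from $E$, and it is enough to treat that ring.

Put $e=\tau_{\geq0}E$, so that $e_*=E_0[u]$ is a regular noetherian ring, and put
\[
\fm=(u_0,\dots,u_{n-1},u)\subset e_*.
\]
Let $k$ be the perfection of the field $e_*/\fm$. It is an $e$-algebra through
$e\to\pi_0e\to k$.

\subsection{The base ring}

\begin{cnstr}\label{cnstr:S}
The spectrum of units $\gl_1e$ has only even homotopy groups, and $\MU$ has only even
cells. So each element of $\pi_{2i}\gl_1e$ extends to a map
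$\Sigma^{2i}\MU\to\gl_1e$. Applying this to $u$ and to every $a\in E_0^\times$ gives
\[
Y:=\Sigma^2\MU\oplus\bigoplus_{a\in E_0^\times}\MU\longrightarrow\gl_1e,
\]
and by adjunction a map of $\MU$-algebras
\[
S:=\MU\otimes\Sigma^\infty_+\Omega^\infty Y\longrightarrow e .
\]
By Theorem~\ref{thm:wilson} and the collapse of the Atiyah--Hirzebruch spectral
sequence, $S_*$ is a polynomial algebra on generators of positive even degree over
$\MU_*[g_a^{\pm1}:a\in E_0^\times]$. Here $g_a$ has degree zero and maps to $a$. We
take as one of the generators the bottom cell $U\in S_2$ of
$\Omega^\infty\Sigma^2\MU$, which maps to $u$. A local ring is additively generated
by its units, so $S_*\to e_*$ is onto. Let $I$ be its kernel.
\end{cnstr}

\begin{lem}\label{lem:domain}
The ring $\pi_*\THH(k/S)$ is an even integral domain.
\end{lem}

\begin{proof}
Write $G=\THH(k/S)\simeq\THH(k)\otimes_{\THH(S)}S$. By Theorem~\ref{thm:bok}, the
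cofiber of $\mu$ on $G$ is the ring spectrum
\[
G/\mu\simeq G\otimes_{\THH(k)}k\simeq k\otimes_{\THH(S)}S .
\]
This is the twofold bar construction on the augmented $k$-algebra $k\otimes S$; the
first bar construction is $k\otimes_S\THH(S)$. The Thom isomorphism identifies
$k\otimes S$ with the group algebra $k[X]$ of $X=BU\times\Omega^\infty Y$. The
augmentation is given by a character $\pi_0X\to k^\times$, and after rescaling by
this character it is the standard one. Hence
\[
G/\mu\simeq k[B^2X]\simeq k[BSU\times\Omega^\infty\Sigma^2Y].
\]
The homology of $BSU$ is polynomial on even generators, and so is that of
$\Omega^\infty\Sigma^2Y$ by Theorem~\ref{thm:wilson}. Thus $\pi_*(G/\mu)$ is an even
domain.

Since $G$ is connective, the long exact sequence shows that $G$ is even and that
$\mu$ is a nonzerodivisor with $G_*/\mu=\pi_*(G/\mu)$. For degree reasons, every
nonzero homogeneous element of $G_*$ is a power of $\mu$ times an element that is
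nonzero modulo $\mu$. So $G_*$ is a domain.
\end{proof}

\begin{prop}\label{prop:fiber}
Lemma~\ref{lem:HKR} applies to $S\to e$, and $B=\THH(e/S)$ has the following
properties.
\begin{enumerate}
\item $B_*$ is flat over $e_*$.
\item $B_*/\fm B_*$ is an integral domain.
\item If $r\in I$ is homogeneous and $dr\neq0$ in $\Omega_{S_*/\Z}\otimes_{S_*}k$,
then $\sigma^2r\notin\fm B_*$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $L_{S_*/\Z}$ is a free module in degree zero. By
Recollection~\ref{rec:L} and the transitivity triangle, both $L_{e_*/S_*}$ and
$L_{k/S_*}$ have Tor-amplitude in $[0,1]$. Both have vanishing $\pi_0$, the first
because $S_*\to e_*$ is onto and the second because $k$ is perfect. So they are
$N[1]$ and $N'[1]$, with $N=I/I^2$ flat over $e_*$ and $N'$ a $k$-vector space.
Lemma~\ref{lem:HKR} therefore applies to both $S\to e$ and $S\to k$. Divided powers
of flat modules are flat, which proves (1).

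By flatness, $B_*\otimes_{e_*}k$ inherits a filtration with quotients
$\Gamma^i(N\otimes_{e_*}k)$. The map $N\otimes_{e_*}k\to N'$ is injective, because
its kernel is a quotient of $\pi_2L_{k/e_*}=0$. An injection of vector spaces splits,
so it induces injections on divided powers. Thus the second ring map in
\[
B_*/\fm B_*\longrightarrow B_*\otimes_{e_*}k\longrightarrow\pi_*\THH(k/S)
\]
is injective on filtration quotients, and so is injective. The first is injective
because it is a base change along a field extension. Now (2) follows from
Lemma~\ref{lem:domain}.

Finally, by Lemma~\ref{lem:HKR}(3), the class of $\sigma^2r$ in the filtration
quotient $N\otimes_{e_*}k$ is $\pm r\otimes1$. The conormal map
$N\otimes_{e_*}k\to\Omega_{S_*/\Z}\otimes_{S_*}k$ sends this to $\pm dr$, which proves
(3).
\end{proof}

\subsection{A point of height $n+1$}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
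Let $A=B^{hS^1}$. The multiplicative trace \cite{BGT} gives maps of ring spectra
\[
K(e)\longrightarrow\THH(e)^{hS^1}\longrightarrow A,
\]
so it is enough to find an $A$-algebra of Lubin--Tate type of height $n+1$.

For $1\leq m\leq n+1$, choose a lift $U_m\in S_0$ of $u_m$. By
Lemma~\ref{lem:HKR}(2) and Proposition~\ref{prop:fiber}(1), (2), the sequence
\begin{equation}\label{eq:par}
t,\ p,\ U_1,\ \dots,\ U_{n-1},\ U
\end{equation}
is regular in $A_*$ and generates a prime ideal $\fn$, with $A_*/\fn=B_*/\fm B_*$.

The element $r_m=v_m-U_mU^{p^m-1}$ of $S_*$ lies in $I$. After localization at $p$,
$v_m$ is a polynomial generator of $S_*$, and the derivation $\partial/\partial v_m$
kills $S_0$ and $U$. So it sends $r_m$ to $1$, and Proposition~\ref{prop:fiber}(3)
gives equations
\begin{equation}\label{eq:v}
v_m=U_mU^{p^m-1}+ty_m\quad\text{in }A_*,\qquad y_m\notin\fn
\qquad(1\leq m\leq n+1).
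\end{equation}
In the same way, applying that proposition to $g_1-1\in I$ gives an element
$w\in A_2$ outside $\fn$.

We may therefore apply Construction~\ref{cnstr:local}, and we move all elements into
degree zero as described there. The ring $\Lambda=\pi_0\widehat A_\fn$ is regular
local, with regular system of parameters \eqref{eq:par}. The elements $y_m$ and $U_n$
are units of $\Lambda$. Put
\[
c=U_n/y_n,\qquad s=t+cU^{p^n-1},\qquad z_m=U_m-cy_mU^{p^n-p^m}\quad(1\leq m<n).
\]
Substituting in \eqref{eq:v}, we find
\begin{align*}
v_m&=U^{p^m-1}z_m+sy_m\qquad(1\leq m<n),\\
v_n&=sy_n,\\
v_{n+1}&=U^{p^n-1}\bigl(U_{n+1}U^{p^{n+1}-p^n}-cy_{n+1}\bigr)+sy_{n+1}.
\end{align*}
The factor in parentheses is a unit, since it is $-cy_{n+1}$ modulo $U$.

Modulo $U$ we also have $s\equiv t$ and $z_m\equiv U_m$. So
$s,p,z_1,\dots,z_{n-1},U$ is another regular system of parameters of $\Lambda$. It
follows that
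\[
\fq=(s,p,z_1,\dots,z_{n-1})
\]
is a prime ideal not containing $U$, and that $\Lambda_\fq$ is regular of dimension
$n+1$. Since $U$ is a unit of $\Lambda_\fq$, the three equations above show that
$p,v_1,\dots,v_n$ generate the maximal ideal of $\Lambda_\fq$ and that $v_{n+1}$ is a
unit. The localization $E'$ of $\widehat A_\fn$ at $\fq$ is thus of Lubin--Tate type
of height $n+1$.
\end{proof}

\section{Lubin--Tate theories}\label{sec:LT}

To pass from the connective cover to the periodic theory, we use two known results.
The first comes from the d\'evissage theorem of Blumberg and Mandell \cite{BM}; it is
a special case of \cite[Theorem 2.1]{BL}, and see also \cite[\S 4.2]{AGH}.

\begin{thm}\label{thm:loc}
If $E$ is even periodic and $\pi_0E$ is a regular noetherian local ring, there is a
fiber sequence of infinite loop spaces
$K(\pi_0E)\to K(\tau_{\geq0}E)\to K(E)$.
\end{thm}

The hypotheses of \cite{BL} hold because $\pi_0E=(\tau_{\geq0}E)/u$ is a perfect
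module, and because a perfect $\tau_{\geq0}E$-module is bounded above exactly when it
vanishes on inverting $u$.

\begin{thm}[Mitchell \cite{Mit}]\label{thm:mitchell}
The algebraic $K$-theory of a discrete ring is $K(m)$-acyclic for all $m\geq2$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The ring $E_n$ is of Lubin--Tate type of height $n$. By Theorem~\ref{thm:C} and
Recollection~\ref{rec:v}, $K(\tau_{\geq0}E_n)$ is not $K(n+1)$-acyclic. By
Theorem~\ref{thm:loc}, the fiber of $K(\tau_{\geq0}E_n)\to K(E_n)$ differs from
$K(\pi_0E_n)$ by a bounded above spectrum. Since $n+1\geq2$,
Theorem~\ref{thm:mitchell} shows that this fiber is $K(n+1)$-acyclic. Hence $K(E_n)$
is not $K(n+1)$-acyclic, and so it is not $T(n+1)$-acyclic.
\end{proof}

\section{Iterated $K$-theory}\label{sec:iterated}

The induction starts from the following computation.

\begin{thm}[Suslin \cite{Sus1, Sus2}]\label{thm:suslin}
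If $\overline F$ is an algebraically closed field in which $p$ is invertible, then
$L_{K(1)}K(\overline F)\simeq KU^\wedge_p$ as homotopy ring spectra.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The case $n=0$ says that $F[1/p]\neq0$. For $n\geq1$, we show by induction that
$K^{(n)}(F)$ maps to a ring of Lubin--Tate type of height $n$, which is enough by
Recollection~\ref{rec:v}. For $n=1$, use $K(F)\to L_{K(1)}K(\overline F)$ and
Theorem~\ref{thm:suslin}. Now suppose given such a map $K^{(n)}(F)\to E$. Its source
is connective, so it lifts to $\tau_{\geq0}E$. Theorem~\ref{thm:C} then provides
\[
K^{(n+1)}(F)\longrightarrow K(\tau_{\geq0}E)\longrightarrow E'
\]
with $E'$ of Lubin--Tate type of height $n+1$.
\end{proof}

\end{document}
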